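\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\W}{W^{1,\infty}}
\newcommand{\ba}{\operatorname{ba}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LIM}{\operatorname*{LIM}}
\newcommand{\res}{\lfloor}
\newcommand{\tf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bint}{\int_{[\Gamma]}}

\title{The divergence theorem without a boundary layer}
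\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"onherr and Schuricht proved a Gauss-Green formula on arbitrary Borel sets
for integrable vector fields with divergence measure. Its two boundary
integrals extend over a layer of positive width that cannot be removed in
general. We prove a formula without a layer for all bounded Borel sets and all
measure-valued fields with divergence measure. It has a third integral, which
compares the values of the test function at the two contact points of an
inscribed ball. All three terms are linear in the field and obey bounds that
depend only on the dimension. We then characterize the sets on which two
integrals at the boundary suffice for every field. For fields given only
inside an open set, the contact points must be joined along the boundary by
curves of length comparable to their distance. For an arbitrary Borel set in
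a bounded open set the criterion is a matching condition. For a planar Jordan
domain and fields given near its closure it is Ahlfors regularity of the
boundary.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

For a smooth bounded domain $\Omega\subset\R^n$ with outer normal $\nu$, a
smooth vector field $F$, and a smooth function $\tf$, the Gauss-Green formula
\begin{equation}\label{classical}
 \int_\Omega(\tf\dv F+F\cdot D\tf)\,dx
 =\int_{\partial\Omega}\tf\,F\cdot\nu\,d\cH^{n-1}
\end{equation}
turns a volume integral into a quantity that is read off at the boundary. In
continuum physics the right hand side describes the action of the surroundings
on a body through its surface. Concentrated loads and cracks lead to fields
and sets for which the surface integral has no meaning, while the left hand
side still does. Indeed, let $U\subset\R^n$ be open and bounded, let $\DM(U)$
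be the space of finite vector-valued Radon measures on $U$ whose divergence is
a finite measure, and let $\DM^1(U)$ be the subspace of integrable fields. For
$F\in\DM(U)$ and any Borel set $\Omega\subset U$ one has the
\emph{normal trace}
\[
 T_F(\tf):=\dv(\tf F)(\Omega),\qquad \tf\in\W(U).
\]
The problem is to express it by integrals at $\Gamma:=\partial\Omega$.

For bounded fields and sets $\Omega\Subset U$ of finite perimeter, taken as
their measure theoretic interior, $T_F$ is given by a bounded function on the
reduced boundary (cf.\ Chen-Torres \cite{CT}, \v Silhav\'y \cite{Sil05}, and,
for Lipschitz domains, Anzellotti \cite{Anz}). For unbounded fields it need
not be a measure. \v Silhav\'y \cite{Sil09} showed for open sets that it is a
continuous functional on the Lipschitz functions on $\Gamma$. It is also a
limit of traces on approximating sets (cf.\ Chen-Comi-Torres \cite{CCT},
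Chen-Irving-Torres \cite{CIT}), and conditions on $F$ that make it a measure
are compared by Irving-Sharif \cite{IS}. Irving \cite{Irv} proved that the
trace belongs to the Arens-Eells space of $\Gamma$, and that all elements of
this space occur if $\Omega$ is open and locally uniformly quasiconvex. On
Lipschitz functions, $T_F$ is therefore a series of point values and of
difference quotients over pairs of boundary points. This does not tell which
pairs are needed, nor when the quotients can be replaced by an integral of
$D\tf$ along $\Gamma$.

Our starting point is the theorem of Sch\"onherr-Schuricht
\cite[Theorem~4.1]{SS}. Let $N_\delta=\{x\in U\mid\dist(x,\Gamma)<\delta\}$.
For $F\in\DM^1(U)$ and every $\delta>0$ they find bounded finitely additive
measures $\lambda_F$, $\mu_F$ with
\begin{equation}\label{layer}
 T_F(\tf)=\int_{N_\delta}\tf\,d\lambda_F+\int_{N_\delta}D\tf\,d\mu_F
 \qquad\text{for all }\tf\in\W(U).
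\end{equation}
These measures depend on $\delta$. One would rather have measures that live in
every $N_\delta$ at once, in which case we write
\begin{equation}\label{two}
 T_F(\tf)=\bint\tf\,d\lambda_F+\bint D\tf\,d\mu_F
 \qquad\text{for all }\tf\in\W(U).
\end{equation}
It is shown in \cite[Section~4.1]{SS} that \eqref{two} holds for a given field
exactly if the norms in \eqref{layer} can be kept bounded as
$\delta\downarrow0$, and that this fails on a certain set with infinitely many
components and infinite perimeter. For all fields, \eqref{two} is obtained
there when the Lipschitz norm of $\tf$ on $\Gamma$ is controlled by
$\|\tf\|_{\W(N_\delta)}$ uniformly in $\delta$, as for Lipschitz domains. This
is the type of regularity under which the Whitney-Schwartz theorem represents
a distribution by derivatives of measures on its support (cf.\ Kakita
\cite{Kak}, H\"ormander \cite[Section~2.3]{Hor}).

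In this paper we remove the layer for all Borel sets and all $F\in\DM(U)$. Let
$\Sigma$ be the set of those interior points $z$ of $\Omega$ that have exactly
two nearest points $a=a(z)$ and $b=b(z)$ on $\Gamma$. We prove that
\begin{equation}\label{three}
 T_F(\tf)=\bint\tf\,d\lambda_F+\bint D\tf\,d\mu_F
 +\int_\Sigma\big(\tf(a)-\tf(b)\big)\,H_F\cdot\frac{a-b}{|a-b|}\,d\cH^{n-1},
\end{equation}
where $\tf(a)$ and $\tf(b)$ are limits from within the inscribed ball centered
at $z$ (cf.\ Theorem~\ref{main}). Thus the test function enters only at the
boundary. The data $\lambda_F$, $\mu_F$, $H_F$ are linear in $F$, and their
bounds do not depend on $U$ or $\Omega$. Formula \eqref{layer} follows at
once, now with a measure $\lambda_F$ that always lives at $\Gamma$.

Let us call $\Omega$ a \emph{Gauss set} in $U$ if \eqref{two} is available for
every $F\in\DM^1(U)$. By \eqref{three}, an obstruction can only come from
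inscribed balls with two contact points. We show that an open set is a Gauss
set in itself if and only if such points, whenever they are close, can be
joined along the boundary by curves of length at most $C|a-b|$
(cf.\ Theorem~\ref{ball}). If the fields are also given outside $\Omega$, both
sides of $\Gamma$ matter and this condition is merely sufficient. For
arbitrary $U$ and $\Omega$ we characterize Gauss sets by the cost of matching,
along $\Gamma$, the points where a closed path enters $\Omega$ with the points
where it leaves (cf.\ Theorem~\ref{match}). A Jordan domain
$\Omega\Subset U\subset\R^2$ turns out to be a Gauss set exactly if
$\cH^1(\Gamma\cap B_r(x))\le Cr$ for all discs (cf.\ Theorem~\ref{jordan}). In
particular, finite perimeter is neither necessary nor sufficient for being a
Gauss set.

For the proof of \eqref{three} we compose $\tf$ with the nearest point map and
mollify at the scale of the distance to $\Gamma$. This is a variant of
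Whitney's extension (cf.\ Stein \cite[Chapter~VI]{Stein}). The additional
ingredient is that the nearest point map is the gradient of a convex function
(cf.\ Asplund \cite{Asp}). Hence it has bounded variation, with a scale
invariant estimate that holds for every set. The diffuse part of its
derivative gives the second integral in \eqref{three}, and the jump part gives
the third.

Section~\ref{s2} collects facts about measures and vector fields.
Section~\ref{s3} contains the chain rule for boundary values taken at nearest
points. The divergence theorems and the characterizations of Gauss sets are
proved in Section~\ref{s4}.

\medskip
\textit{Notation.}
Throughout, $n\ge2$, the set $U\subset\R^n$ is open and bounded, and
$\Omega\subset U$ is a nonempty Borel set. We write $\Gamma=\partial\Omega$
for its boundary in $\R^n$, $G=\operatorname{int}\Omega$, and
$d=\dist(\cdot,\Gamma)$. Functions in $\W(V)$ are identified with their
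locally Lipschitz representatives, and
$\|\tf\|_{\W(V)}=\max\{\|\tf\|_{L^\infty(V)},\|D\tf\|_{L^\infty(V)}\}$. The
norm in $\DM(U)$ is $\|F\|=|F|(U)+|\dv F|(U)$. We fix an even standard
mollifier $\rho\in C_c^\infty(B_1(0))$ and set $\rho_k(x)=k^n\rho(kx)$.
Functions are extended by zero before they are mollified. Constants $c$ depend
only on $n$, while constants $C$ may depend on $U$ and $\Omega$.

\section{Preliminaries about measures}\label{s2}

\subsection{Measures at the boundary}

The dual of $L^\infty(U,\R^k)$ consists of the bounded finitely additive
$\R^k$-valued measures on the Borel sets of $U$ that vanish on Lebesgue null
sets, with the norm $\|\mu\|=|\mu|(U)$ (cf.\ \cite[Section~2.1]{SS}). We write
$\mu\in\ba_\Gamma^k$ if $|\mu|(U\setminus N_\delta)=0$ for all $\delta>0$. In
the terminology of \cite{SS} this says that the core of $\mu$ lies in
$\Gamma$. Then $\int_{N_\delta}g\,d\mu$ does not depend on $\delta$ and is
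denoted by $\bint g\,d\mu$. We use the seminorms
\[
 \|g\|_\Gamma:=\lim_{\delta\downarrow0}\|g\|_{L^\infty(N_\delta)},\qquad
 \|\tf\|_{1,\Gamma}:=\max\{\|\tf\|_\Gamma,\|D\tf\|_\Gamma\}.
\]
A linear functional on $L^\infty(U,\R^k)$ is an element of $\ba_\Gamma^k$ of
norm at most $C$ if and only if it is bounded by $C\|\cdot\|_\Gamma$.

Two tools will keep our measures linear in $F$. The first is a fixed Banach
limit $\LIM$, that is, a linear functional on bounded sequences lying between
$\liminf$ and $\limsup$. The second is the following extension result.

\begin{lemma}\label{ext}
Let $p$ be a seminorm on a real vector space $X$, let $Y\subset X$ be a
subspace, and let $\tau$ be a finite positive $\sigma$-additive measure. Every
linear map $S:Y\to L^\infty(\tau)$ with $\|Sg\|_\infty\le p(g)$ has a linear
extension to $X$ with the same bound.
\end{lemma}

This is the Hahn-Banach-Kantorovich theorem for the order complete lattice
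$L^\infty(\tau)$ and the sublinear map $g\mapsto p(g)\mathbf 1$
(cf.\ \cite[Section~1.2]{AB}). Once $S$ is extended, each $f\in L^1(\tau)$
gives a functional $g\mapsto\int f\,Sg\,d\tau$ on $X$. It is bounded by
$\|f\|_{L^1(\tau)}\,p$ and depends linearly on $f$.

\subsection{Vector fields with divergence measure}

We need the product rule of \v Silhav\'y (cf.\ \cite{Sil09},
\cite[Theorem~2.7]{CIT}). If $V\subset U$ is open, $F\in\DM(V)$, and
$\tf\in\W(V)$, then $\tf F\in\DM(V)$ and
\begin{equation}\label{product}
 \dv(\tf F)=\tf\dv F+(F,D\tf),\qquad
 |(F,D\tf)|\le\|D\tf\|_{L^\infty(V)}|F|\quad\text{on }V.
\end{equation}
Here the measure $(F,D\tf)$ is the limit of $((\chi_VD\tf)*\rho_k)\cdot F$
against functions in $C_c(V)$. It equals $D\tf\cdot F$ if $\tf$ is $C^1$ or
$F$ is integrable. The approximating measures have uniformly bounded densities
with respect to $|F|$, and $C_c(V)$ is dense in $L^1(|F|)$. Therefore
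\begin{equation}\label{setwise}
 (F,D\tf)(A)=\lim_{k\to\infty}\int_A\big((\chi_VD\tf)*\rho_k\big)\cdot dF
 \qquad\text{for all Borel sets }A\subset V.
\end{equation}
We say that $v\in\W(V)$ \emph{vanishes at} $\partial V$ if
$|v|\le L\dist(\cdot,\partial V)$ for some $L$. The next fact is well known
(cf.\ \cite{Sil09}, \cite[Section~3.2]{SS}).

\begin{lemma}\label{vanish}
If $F\in\DM(V)$ and $v\in\W(V)$ vanishes at $\partial V$, then
$\dv(vF)(V)=0$.
\end{lemma}

\begin{proof}
Let $\zeta_k=\min\{1,(k\dist(\cdot,\partial V)-1)^+\}$. Since $\zeta_kvF$ has
compact support in $V$, its divergence has total mass zero. By
\eqref{product},
\[
 \Big|\int_V\zeta_k\,d\dv(vF)\Big|=|(vF,D\zeta_k)(V)|
 \le2L\,|F|\big(\{x\in V\mid\dist(x,\partial V)\le\tfrac2k\}\big).
\]
Now let $k\to\infty$.
\end{proof}

If $B\subset U$ is an open ball, every $\tf\in\W(U)$ is Lipschitz continuous
on $B$. Its continuous extension from $B$ to $\overline B$ is denoted by
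$\tf_B$.

\begin{lemma}\label{test}
Let $B\subset U$ be an open ball, let $a\in\partial B\cap\partial U$, and let
$\eta\in C_c^\infty(B)$ be nonnegative with integral one. There is
$E_a\in\DM^1(U)$ with
\[
 \dv E_a=\eta,\qquad \|E_a\|_{L^1}\le\int\eta(y)|y-a|\,dy,\qquad
 \dv(\tf E_a)(U)=\tf_B(a)
\]
for all $\tf\in\W(U)$.
\end{lemma}

\begin{proof}
Define a measure on $B$ by
\[
 \int g\cdot dE_a=\int_0^1\!\!\int\eta(y)\,g(a+t(y-a))\cdot(a-y)\,dy\,dt.
\]
It satisfies the stated bound. It is absolutely continuous because
$y\mapsto a+t(y-a)$ is a homothety for each $t>0$. Integration in $t$ gives
$\int D\tf\cdot E_a\,dx=\tf_B(a)-\int\eta\tf\,dx$. For $\tf\in C_c^\infty(U)$
this says that $\dv E_a=\eta$. For general $\tf$ it is the last assertion.
\end{proof}

\section{Traces along nearest points}\label{s3}

\subsection{Nearest points}

For $z\in G$ let $B_z:=B_{d(z)}(z)\subset G$ be the inscribed ball and let
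$P(z):=\partial B_z\cap\Gamma$ be its set of contact points. The set-valued
map $P$ has a closed graph. We consider the Borel sets
\[
 G_1:=\{z\in G\mid\#P(z)=1\},\qquad \Sigma:=\{z\in G\mid\#P(z)=2\},
\]
and we write $P(z)=\{\pi(z)\}$ on $G_1$. The function
\[
 h(z):=\tfrac12\big(|z|^2-d(z)^2\big)
 =\max_{a\in\Gamma}\big(a\cdot z-\tfrac12|a|^2\big)
\]
is convex on $\R^n$, and its subdifferential at $z\in G$ is the convex hull of
$P(z)$. The set where the subdifferential of a convex function has dimension
at least $k$ is countably $\cH^{n-k}$-rectifiable (cf.\ \cite{AAC}). Since
three points on a sphere are never collinear,
\begin{equation}\label{sing}
 \Sigma\text{ is $\sigma$-finite for }\cH^{n-1},\qquad
 \cH^{n-1}\big(G\setminus(G_1\cup\Sigma)\big)=0.
\end{equation}
Thus $\pi=Dh$ a.e.\ on $G$, and $D\pi=D^2h$ is a measure with values in the
positive semidefinite symmetric matrices. Its trace $m:=\dv\pi$ is a finite
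positive measure on $G$ with $|D\pi|\le m$.

\begin{lemma}\label{growth}
We have $m\big(B_{d(x)/2}(x)\big)\le c\,d(x)^n$ for all $x\in G$.
\end{lemma}

\subsection{Boundary values of test functions}

A function $\tf\in\W(U)$ need not have a limit at a point of $\Gamma$, but it
has one from within each inscribed ball. We abbreviate $\tf_z:=\tf_{B_z}$ and
define
\begin{align*}
 \tf^*(z)&:=\tf_z(\pi(z))&&\text{for }z\in G_1,\\
 D_\Sigma\tf(z)&:=\frac{\tf_z(a)-\tf_z(b)}{|a-b|^2}\,(a-b)
 &&\text{for }z\in\Sigma,\ P(z)=\{a,b\}.
\end{align*}
The second expression does not depend on the order of $a$ and $b$. Clearly
\begin{equation}\label{easy}
 |\tf^*|\le\|\tf\|_\Gamma,\qquad |\tf^*-\tf|\le d\,\|D\tf\|_\infty,\qquad
 |D_\Sigma\tf|\le\|D\tf\|_\infty.
\end{equation}
Boundary values from neighboring balls can be compared as follows.

\begin{lemma}\label{compare}
Let $z,z'\in G$ with $|z-z'|\le d(z)/4$, let $a\in P(z)$, $a'\in P(z')$, and
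let $\delta>2|a-a'|$. Then, for all $\tf\in\W(U)$,
\[
 |\tf_z(a)-\tf_{z'}(a')|\le4\,\|D\tf\|_{L^\infty(N_\delta)}\,|a-a'|.
\]
\end{lemma}

In particular $\tf^*$ is continuous on $G_1$, and $D_\Sigma\tf$ is continuous
on each of the sets $\{z\in\Sigma\mid|a-b|\ge\eps\}$. Hence both are Borel
functions. We set
\[
 \omega:=|a-b|\,\cH^{n-1}\res\Sigma .
\]

\begin{proposition}\label{chain}
We have $m\res\Sigma=\omega$. If $\tf\in\W(U)$, then
$\tf^*\in BV_{\rm loc}(G)$ and, for $j=1,\dots,n$,
\begin{align}
 |D_j\tf^*|&\le4\|D\tf\|_\infty\,m,\label{chain1}\\
 |D_j\tf^*|\res G_1&\le4\|D\tf\|_\Gamma\,m,\label{chain2}\\
 D\tf^*\res(G\setminus G_1)&=D_\Sigma\tf\;\omega.\label{chain3}
\end{align}
\end{proposition}

If $\tf$ is Lipschitz continuous on $\R^n$, then $\tf^*=\tf\circ\pi$ and the
chain rule in $BV$ applies (cf.\ \cite[Section~3.10]{AFP}). For general
$\tf\in\W(U)$, Lemma~\ref{compare} takes the place of Lipschitz continuity.
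The point of \eqref{chain2} is that only the germ of $D\tf$ at $\Gamma$
enters.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{growth}]
Take $\zeta\in C_c^1(B_x)$ with $\zeta\ge0$, $\zeta=1$ on $B_{d(x)/2}(x)$, and
$|D\zeta|\le3/d(x)$. For a.e.\ $z\in B_x$ we have
$|\pi(z)-x|\le d(z)+|z-x|\le3d(x)$. Hence
\[
 m\big(B_{d(x)/2}(x)\big)\le\int\zeta\,dm
 =-\int D\zeta(z)\cdot(\pi(z)-x)\,dz\le9\,|B_x|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compare}]
Let $r=d(z)$ and $s=|a-a'|$. We have $\frac34r\le d(z')\le\frac54r$. Thus
$z\in B_{z'}$ and $|z-a'|\le\frac32r$. The segments $(a,z]$ and $(a',z]$ lie
in $B_z$ and $B_{z'}$, respectively, so $\tf_z(a)$ and $\tf_{z'}(a')$ are the
limits of $\tf$ along them. This settles the case $s=0$. For $s>0$ set
\[
 t=\min\{1,s/r\},\qquad p=a+t(z-a),\qquad p'=a'+t(z-a').
\]
Then $B_{tr}(p)\subset B_z$ and $|p-p'|=(1-t)s<tr$, so that
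$[p,p']\subset B_z$. The three sides of the polygonal path $a,p,p',a'$ have
lengths at most $s$, $s$, and $\frac32s$. Apart from its endpoints the path
lies in $G\cap\{d\le2s\}\subset N_\delta$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
Let $\eps>0$ and $O_\eps=\{z\in G\mid\diam P(z)<\eps\}$. As $P$ has a closed
graph, every point of $O_\eps$ lies in an open ball $V\subset G$ such that
$\bigcup_{z\in V}P(z)$ has diameter less than $\eps$ and $|z-z'|\le d(z)/4$
for $z,z'\in V$. With $L=4\|D\tf\|_{L^\infty(N_{2\eps})}$,
Lemma~\ref{compare} gives
\[
 |\tf^*(z)-\tf^*(z')|\le L|\pi(z)-\pi(z')|\qquad\text{for }z,z'\in V\cap G_1.
\]
For open $V'\subset V$ and $\zeta\in C_c^1(V')$ with $|\zeta|\le1$ we get by
difference quotients
\[
 \Big|\int\tf^*\partial_j\zeta\,dz\Big|
 \le L\limsup_{t\downarrow0}\frac1t\int_{\operatorname{supp}\zeta}
 |\pi(z+te_j)-\pi(z)|\,dz\le L|D\pi|(V')\le Lm(V').
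\]
Hence $D_j\tf^*$ is a measure on the open set $O_\eps$, and
$|D_j\tf^*|\le Lm$ there. For large $\eps$ we have $O_\eps=G$ and obtain
\eqref{chain1}. Since $G_1\subset O_\eps$ for all $\eps$, the limit
$\eps\downarrow0$ gives \eqref{chain2}.

The derivative of a $BV$ function vanishes on $\cH^{n-1}$-null sets and
coincides with its jump part on sets that are $\sigma$-finite for $\cH^{n-1}$
(cf.\ \cite[Lemma~3.76, Proposition~3.92]{AFP}). By \eqref{sing} it remains to
compute the jump of $\tf^*$ at $z\in\Sigma$. Let $P(z)=\{a,b\}$, let
$e\cdot(a-b)>0$, and let $a_t\in P(z+te)$ for small $t>0$. From
$|z+te-a_t|\le|z+te-a|$ and $|z-a_t|\ge|z-a|$ we get
$e\cdot a_t\ge e\cdot a>e\cdot b$. All cluster points of $a_t$ as
$t\downarrow0$ lie in $\{a,b\}$, so $a_t\to a$. Lemma~\ref{compare} now gives
$\tf_{z+te}(a_t)\to\tf_z(a)$. In the same way the limit is $\tf_z(b)$ if
$e\cdot(a-b)<0$. By dominated convergence, $\tf_z(a)$ and $\tf_z(b)$ are the
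approximate limits of $\tf^*$ at $z$ on the two half spaces determined by the
normal $(a-b)/|a-b|$. This proves \eqref{chain3}.

For $\tf(x)=x_i$ we have $\tf^*=\pi_i$. Taking the $i$-th component in
\eqref{chain3} and summing over $i$ we get $m\res\Sigma=\omega$.
\end{proof}

\section{Divergence theorems}\label{s4}

\subsection{Divergence measure fields}

We begin with the formula that needs no assumption on $\Omega$.

\begin{theorem}\label{main}
Let $U\subset\R^n$ be open and bounded and let $\Omega\subset U$ be a Borel
set. There is a linear map
\[
 \DM(U)\ni F\mapsto(\lambda_F,\mu_F,H_F)
 \in\ba_\Gamma\times\ba_\Gamma^n\times L^1(\omega,\R^n)
\]
such that, for all $\tf\in\W(U)$,
\begin{equation}\label{main1}
 \dv(\tf F)(\Omega)=\bint\tf\,d\lambda_F+\bint D\tf\,d\mu_F
 +\int_\Sigma D_\Sigma\tf\cdot H_F\,d\omega .
\end{equation}
With a constant $c$ depending only on $n$ we have
\begin{equation}\label{main2}
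 \|\lambda_F\|\le|\dv F|(\Omega),\qquad
 \|\mu_F\|+\|H_F\|_{L^1(\omega)}\le c\,|F|(\Omega).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For each $\delta>0$ there is a linear map
$F\mapsto(\lambda_F^\delta,\mu_F^\delta)$ from $\DM(U)$ to
$\ba_\Gamma\times L^\infty(N_\delta,\R^n)^*$ such that, for all
$\tf\in\W(U)$,
\begin{gather*}
 \dv(\tf F)(\Omega)=\bint\tf\,d\lambda_F^\delta
 +\int_{N_\delta}D\tf\,d\mu_F^\delta,\\
 \|\lambda_F^\delta\|\le|\dv F|(\Omega)+\tfrac c\delta|F|(\Omega),\qquad
 \|\mu_F^\delta\|\le c\,|F|(\Omega).
\end{gather*}
\end{corollary}

The corollary contains \eqref{layer}. In \cite[Theorem~4.1]{SS} the first
measure is placed at $\Gamma$ under an additional hypothesis on $U$ and
$\Gamma$, called case (L). We see that this hypothesis is not needed.

\begin{remark}
(1) For $\tf\in C^1(\R^n)$ all integrals in \eqref{main1} are
$\sigma$-additive, because $\lambda_F$ and $\mu_F$ act on $C(\overline U)$ as
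Radon measures supported on $\Gamma$. For general $\tf$, formula
\eqref{explicit} below is an explicit version on $G$ with $\sigma$-additive
integrals.

(2) None of the three terms can be omitted. For the first take $\tf=1$. For
the second let $U=\Omega$ be a ball. Then $\Sigma=\emptyset$, and some normal
traces are not measures (cf.\ \cite{Irv}). For the third see
Example~\ref{cusp}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat the two parts of the disjoint union $\Omega=G\cup(\Omega\cap\Gamma)$
separately. If $G=\emptyset$, only part (c) is needed.

(a) Note that $d=\dist(\cdot,\partial G)$ on $G$. A multiple of the
regularized distance gives $r\in C^\infty(G)$ with $d/c\le r\le d/2$ and
$|Dr|\le c$ (cf.\ \cite[Chapter~VI, Theorem~2]{Stein}). For $x,z\in G$ define
a kernel $K$ and a matrix $M$ by
\[
 K(x,z)=\frac1{r(x)^n}\rho\Big(\frac{z-x}{r(x)}\Big),\qquad
 M(x,z)e=K(x,z)\Big(e+(Dr(x)\cdot e)\frac{z-x}{r(x)}\Big).
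\]
Differentiation shows that $e\cdot D_xK=-\dv_z(Me)$ for all $e\in\R^n$. Both
$K(x,\cdot)$ and $M(x,\cdot)$ have compact support in $B_{d(x)/2}(x)$, and
$|M(x,z)|\le c\,d(x)^{-n}$. With Lemma~\ref{growth} we get
\begin{equation}\label{kernel}
 \int_GK(x,z)\,dz=1,\qquad\int_G|M(x,z)|\,dm(z)\le c
 \qquad\text{for all }x\in G.
\end{equation}
For $\tf\in\W(U)$ let $v(x)=\int_GK(x,z)\tf^*(z)\,dz$. Then $v$ is smooth and
bounded, and
\[
 Dv(x)\cdot e=\int_GM(x,z)e\cdot dD\tf^*(z).
\]
By \eqref{chain1} and \eqref{kernel} we have $|Dv|\le c\|D\tf\|_\infty$, so
$v\in\W(G)$. For $z\in G_1$ with $|z-x|\le d(x)/2$, \eqref{easy} gives
\[
 |\tf^*(z)-\tf(x)|\le(d(z)+|z-x|)\|D\tf\|_\infty\le2d(x)\|D\tf\|_\infty.
\]
Hence $v-\tf$ vanishes at $\partial G$. Lemma~\ref{vanish} yields
\[
 \dv(\tf F)(G)=\dv(vF)(G)=\int_Gv\,d\dv F+\int_GDv\cdot dF.
\]
We now set
\[
 f_F(z):=\int_GK(x,z)\,d\dv F(x),\qquad H_F(z):=\int_GM(x,z)\,dF(x).
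\]
These functions are linear in $F$. By \eqref{kernel} and Fubini's theorem,
\begin{gather}
 \|f_F\|_{L^1(G)}\le|\dv F|(G),\qquad\|H_F\|_{L^1(m)}\le c\,|F|(G),
 \label{fH}\\
 \dv(\tf F)(G)=\int_G\tf^*f_F\,dz+\int_GH_F\cdot dD\tf^*.\label{explicit}
\end{gather}

(b) By \eqref{chain3}, the part of the last integral over $G\setminus G_1$ is
the third term in \eqref{main1}. For the rest of \eqref{explicit} consider the
linear maps
\[
 S_0\tf:=\tf^*\in L^\infty(G),\qquad
 S_j(D\tf):=\chi_{G_1}\frac{dD_j\tf^*}{dm}\in L^\infty(m),\quad j=1,\dots,n.
\]
By \eqref{easy} and \eqref{chain2} they are well defined and bounded by
$\|\tf\|_\Gamma$ and $4\|D\tf\|_\Gamma$, respectively. They do not involve
$F$. Using Lemma~\ref{ext} we extend $S_0$ to $L^\infty(U)$ and $S_j$ to
$L^\infty(U,\R^n)$ with the same bounds. Then
\[
 \int g\,d\lambda_F':=\int_Gf_F\,S_0g\,dz,\qquad
 \int g\,d\mu_F':=\sum_{j=1}^n\int_G(H_F)_j\,S_jg\,dm
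\]
define $\lambda_F'\in\ba_\Gamma$ and $\mu_F'\in\ba_\Gamma^n$, both linear in
$F$. By \eqref{fH} they satisfy $\|\lambda_F'\|\le|\dv F|(G)$ and
$\|\mu_F'\|\le c|F|(G)$. With these measures the right hand side of
\eqref{main1} equals $\dv(\tf F)(G)$.

(c) For scalar and for vector-valued bounded $g$, respectively, set
\[
 \int g\,d\lambda_F'':=\LIM_k\int_{\Omega\cap\Gamma}g*\rho_k\,d\dv F,\qquad
 \int g\,d\mu_F'':=\LIM_k\int_{\Omega\cap\Gamma}(g*\rho_k)\cdot dF.
\]
On $\Gamma$ we have $|g*\rho_k|\le\|g\|_{L^\infty(N_{1/k})}$. So these
functionals belong to $\ba_\Gamma$ and $\ba_\Gamma^n$, with norms at most
$|\dv F|(\Omega\cap\Gamma)$ and $|F|(\Omega\cap\Gamma)$. Since
$\Omega\cap\Gamma\subset U$, dominated convergence and \eqref{setwise} give
\[
 \int\tf\,d\lambda_F''+\int D\tf\,d\mu_F''=\dv(\tf F)(\Omega\cap\Gamma).
\]
The theorem follows with $\lambda_F=\lambda_F'+\lambda_F''$ and
$\mu_F=\mu_F'+\mu_F''$.
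\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Where $|a-b|<\delta$, the open segment $(a,b)$ lies in $B_z\cap N_\delta$, so
that $|D_\Sigma\tf|\le\|D\tf\|_{L^\infty(N_\delta)}$. On the rest of $\Sigma$
we have $|D_\Sigma\tf|\le\frac2\delta\|\tf\|_\Gamma$. Apply Lemma~\ref{ext} to
the components of $D_\Sigma\tf$, regarded as functions of $D\tf$ on the first
part and of $\tf$ on the second. Integration against $H_F\,\omega$ gives two
functionals, which we add to $\mu_F$ and $\lambda_F$.
\end{proof}

\subsection{Gauss sets}

Recall that $\Omega$ is a Gauss set in $U$ if for every $F\in\DM^1(U)$ there
are $\lambda_F\in\ba_\Gamma$ and $\mu_F\in\ba_\Gamma^n$ satisfying
\eqref{two}. In this case the continuous functionals $F\mapsto T_F(\tf)$ with
$\|\tf\|_{1,\Gamma}\le1$ are pointwise bounded on the Banach space $\DM^1(U)$.
The uniform boundedness principle provides $C_0$ with
\begin{equation}\label{ub}
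 |T_F(\tf)|\le C_0\|F\|\,\|\tf\|_{1,\Gamma}
 \qquad\text{for all }F\in\DM^1(U),\ \tf\in\W(U).
\end{equation}

For open $V\subset U$ let $\ell_V(x,y)$ be the minimum of $2$ and the infimum
of the lengths of curves joining $x$ and $y$ in $V$. A function with
$\|\psi\|_{\W(V)}\le1$ is $1$-Lipschitz for $\ell_V$. Conversely, a function
that is $1$-Lipschitz for $\ell_V$ satisfies $\|\psi\|_{\W(V)}\le1$ after
adding a constant. We write $\ell_\delta:=\ell_{N_\delta}$. For $z\in\Sigma$
with $P(z)=\{a,b\}$, the distance of the contact points along the boundary is
\[
 \ell(z):=\sup_{\delta>0}\ \lim_{\substack{x\to a,\ y\to b\\x,y\in B_z}}
 \ell_\delta(x,y).
\]
The limit exists because $B_z\cap B_\delta(a)$ and $B_z\cap B_\delta(b)$ are
convex subsets of $N_\delta$. If $\Omega\Subset U$, the Arzel\`a-Ascoli
theorem shows that $\ell(z)$ is the length of a shortest curve from $a$ to $b$
in $\Gamma$, truncated at $2$.

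\begin{theorem}\label{ball}
Consider the condition
\begin{equation}\label{B}
 \ell(z)\le C|a(z)-b(z)|\qquad\text{for $\cH^{n-1}$-a.e.\ }z\in\Sigma.
\end{equation}
\begin{enumerate}
\item[(1)] If \eqref{B} holds, then \eqref{two} holds for all $F\in\DM(U)$
with measures that are linear in $F$ and satisfy
$\|\lambda_F\|+\|\mu_F\|\le|\dv F|(\Omega)+c(1+C)|F|(\Omega)$.
\item[(2)] A bounded open set $\Omega$ is a Gauss set in $U=\Omega$ if and
only if \eqref{B} holds for some $C$.
\end{enumerate}
\end{theorem}

The Lipschitz estimate assumed in \cite[Section~4.1]{SS} concerns all pairs of
boundary points, and it implies \eqref{B} by \eqref{dual} below. The converse
is false.

\begin{example}
Let $U=\Omega$ be any bounded union of infinitely many pairwise disjoint open
balls. The perimeter may be infinite and $\Gamma$ may have positive volume.
Characteristic functions of single balls violate the Lipschitz estimate just
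mentioned. But each $P(z)$ is a point or a whole sphere. So $\Sigma=\emptyset$
and $\Omega$ is a Gauss set.
\end{example}

\begin{example}\label{cusp}
Let $U=\Omega=\{x\in\R^2\mid0<x_1<1,\ |x_2|<x_1^2\}$. For small $t>0$ the
point $z=(t+2t^3,0)$ has the two contact points $(t,\pm t^2)$. A curve in
$N_\delta$ between them crosses the $x_1$-axis near $(0,0)$ or near $(1,0)$.
Hence $\ell(z)\ge2t$, whereas $|a-b|=2t^2$. This piecewise smooth domain is
therefore not a Gauss set in itself.
\end{example}

For general $U$ and $\Omega$ we have to take both sides of $\Gamma$ into
account. The open sets
\[
 U_\delta^+:=\{x\in U\mid\dist(x,\Omega)<\delta\},\qquad
 U_\delta^-:=\{x\in U\mid\dist(x,\R^n\setminus\Omega)<\delta\}
\]
are $\Omega\cup N_\delta$ and $(U\setminus\Omega)\cup N_\delta$. Their union
is $U$ and their intersection is $N_\delta$. For $x\in U_\delta^-$ let
$q_\delta(x)$ be the minimum of $1$ and the infimum of the lengths of curves
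from $x$ to $\partial U$ that lie in $U_\delta^-$ apart from their endpoint.
We set
\[
 \ell_\delta^+:=\ell_{U_\delta^+},\qquad
 \ell_\delta^-(x,y):=\min\{\ell_{U_\delta^-}(x,y),\,q_\delta(x)+q_\delta(y)\}.
\]
With $\ell_\delta^-(x,\infty):=q_\delta(x)$ we obtain a metric on
$U_\delta^-\cup\{\infty\}$. It treats $\partial U$ as a single point, which
reflects that a field may leave or enter $U$ anywhere without creating
divergence.

\begin{theorem}\label{match}
Let $U\subset\R^n$ be open and bounded and let $\Omega\subset U$ be a Borel
set. The following statements are equivalent.
\begin{enumerate}
\item[(1)] $\Omega$ is a Gauss set in $U$.
\item[(2)] There is $C$ such that every $F\in\DM(U)$ satisfies \eqref{two}
with $\|\lambda_F\|+\|\mu_F\|\le C\|F\|$.
\item[(3)] There is $C$ such that, for all $\delta>0$, all $k\in\mathbb N$,
and all $x_1,y_1,\dots,x_k,y_k\in N_\delta$,
\begin{equation}\label{M}
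 \min_s\sum_{i=1}^k\ell_\delta(x_i,y_{s(i)})\le
 C\sum_{i=1}^k\big(\ell_\delta^+(x_i,y_i)+\ell_\delta^-(y_i,x_{i+1})\big).
\end{equation}
Here $x_{k+1}=x_1$ and $s$ runs over the permutations of $\{1,\dots,k\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The sum on the right of \eqref{M} is the truncated length of a closed path
that enters $\Omega$ at the $x_i$ and leaves it at the $y_i$. If
$\Omega\Subset U$ is open and any two points of $\R^n\setminus\Omega$ are
joined there by a curve of comparable length, then \eqref{M} with $k=1$,
$x_1=a$, $y_1=b$ gives \eqref{B}. For such sets \eqref{B} is again necessary
and sufficient.

(2) Theorem~\ref{match} does not assert that the measures depend linearly on
$F$. We obtain a bounded linear choice in Theorems~\ref{ball} and
\ref{jordan}, but we do not know whether one exists for every Gauss set.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ball}]
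We first show that, for $z\in\Sigma$,
\begin{equation}\label{dual}
 \ell(z)=\sup\big\{|\tf_z(a)-\tf_z(b)|\ \big|\
 \tf\in\W(U),\ \|\tf\|_{1,\Gamma}\le1\big\}.
\end{equation}
We have $|\tf_z(a)-\tf_z(b)|\le\ell(z)\|\tf\|_{\W(N_\delta)}$ for all
$\delta$, which gives one inequality. For the other we test with the inner
distance, as in \cite[Section~2.3]{Hor}. The function
$\psi(x)=\lim_{B_z\ni y\to b}\ell_\delta(x,y)-1$ satisfies
$\|\psi\|_{\W(N_\delta)}\le1$. Multiplying it by a Lipschitz function of $d$
that equals $1$ for $d\le\delta/3$ and $0$ for $d\ge\delta/2$, we get a
competitor $\tf$ in \eqref{dual}. For it, $\tf_z(a)-\tf_z(b)$ is the limit in
the definition of $\ell(z)$. Since $\delta$ is arbitrary, \eqref{dual}
follows.

For (1) note that \eqref{B} and \eqref{dual} give
$\|D_\Sigma\tf\|_{L^\infty(\omega)}\le C\|\tf\|_{1,\Gamma}$. Using
Lemma~\ref{ext} we extend the components of $(\tf,D\tf)\mapsto D_\Sigma\tf$ to
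$L^\infty(U)\times L^\infty(U,\R^n)$ with the bound
$C\max\{\|g_0\|_\Gamma,\|g\|_\Gamma\}$ at $(g_0,g)$. Integration against
$H_F\,\omega$ gives an element of $\ba_\Gamma\times\ba_\Gamma^n$ that is
linear in $F$, has norm at most $cC|F|(\Omega)$, and represents the third term
in \eqref{main1}.

For (2) it remains to show necessity. Let $z\in\Sigma$. Its contact points
$a,b$ lie on $\partial U$. Apply Lemma~\ref{test} to both of them with $B=B_z$
and the same $\eta$, supported within distance $\frac12|a-b|$ of
$\frac12(a+b)\in B_z$. Then $F=E_a-E_b$ satisfies $\dv F=0$,
$\|F\|\le2|a-b|$, and $T_F(\tf)=\tf_z(a)-\tf_z(b)$. From \eqref{ub} and
\eqref{dual} we get $\ell(z)\le2C_0|a-b|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{match}]
We use the following splitting property.
\begin{itemize}
\item[(S)] There is $C$ such that, for all $\delta>0$ and all $\tf\in\W(U)$
with $\|\tf\|_{\W(N_\delta)}\le1$, some $v\in\W(U)$ vanishing at $\partial U$
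satisfies
\[
 \|\tf-v\|_{\W(U_\delta^+)}\le C,\qquad\|v\|_{\W(U_\delta^-)}\le C.
\]
\end{itemize}
Clearly (2) implies (1). We prove (1)$\Rightarrow$(S)$\Rightarrow$(2) and
(S)$\Leftrightarrow$(3).

(a) Assume (1) and let $\delta$, $\tf$ be as in (S). Let $Y$ be the space of
$F\in L^1(U,\R^n)$ with $\dv F\in L^1(U)$. By \eqref{ub} and the Hahn-Banach
theorem there are a function $g$ and a field $\xi$, both bounded by $C_0$,
with $T_F(\tf)=\int_U(g\dv F+\xi\cdot F)\,dx$ on $Y$. For
$v=\chi_\Omega\tf-g$ this reads
\[
 \int_U\big(v\dv F+(\chi_\Omega D\tf-\xi)\cdot F\big)\,dx=0
 \qquad\text{for all }F\in Y.
\]
Smooth fields with compact support show that $Dv=\chi_\Omega D\tf-\xi$. Hence
$v\in\W(U)$ and $\dv(vF)(U)=0$ for all $F\in Y$. Given $x\in U$, let $B$ be
the largest ball in $U$ centered at $x$ and let
$a\in\partial B\cap\partial U$. With $F=E_a$ we get $v_B(a)=0$, so
$|v(x)|\le\|Dv\|_\infty\dist(x,\partial U)$. The sets $U_\delta^-\cap\Omega$
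and $U_\delta^+\setminus\Omega$ lie in $N_\delta$. Therefore the formulas for
$v$ and $Dv$ give (S) with $C=C_0+1$.

(b) Assume (S) and let $F\in\DM(U)$. For $\delta$, $\tf$, $v$ as in (S),
Lemma~\ref{vanish} gives
\[
 T_F(\tf)=\dv\big((\tf-v)F\big)(\Omega)-\dv(vF)(U\setminus\Omega).
\]
Applying \eqref{product} on $U_\delta^+$ and on $U_\delta^-$ we get
$|T_F(\tf)|\le C\|F\|$. By homogeneity and $\delta\downarrow0$ we obtain
$|T_F(\tf)|\le C\|F\|\,\|\tf\|_{1,\Gamma}$ for all $\tf$. A Hahn-Banach
extension from the pairs $(\tf,D\tf)$ to
$L^\infty(U)\times L^\infty(U,\R^n)$, with the seminorm
$\max\{\|g_0\|_\Gamma,\|g\|_\Gamma\}$, gives (2).

(c) Assume (S) and fix $\delta$ and the points in \eqref{M}. By
Kantorovich-Rubinstein duality and Birkhoff's theorem
(cf.\ \cite[Introduction and Chapter~1]{Vil}), the left hand side of \eqref{M}
equals $\sum_i(\psi(y_i)-\psi(x_i))$ for some $\psi$ that is $1$-Lipschitz on
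$(N_\delta,\ell_\delta)$. We may assume $\|\psi\|_{\W(N_\delta)}\le1$. Let
$\delta'<\delta$ be such that all points lie in $N_{\delta'}$. A cutoff gives
$\tf\in\W(U)$ with $\tf=\psi$ on $N_{\delta'}$. Take $v$ from (S) for
$\delta'$ and set $u=\tf-v$. Then $u$ is $C$-Lipschitz for
$\ell_{\delta'}^+$. Since $v$ vanishes at $\partial U$, we have
$|v|\le Cq_{\delta'}$, so $v$ is $C$-Lipschitz for $\ell_{\delta'}^-$. Thus
\begin{align*}
 \sum_i\big(\psi(y_i)-\psi(x_i)\big)
 &=\sum_i\big(u(y_i)-u(x_i)+v(y_i)-v(x_{i+1})\big)\\
 &\le C\sum_i\big(\ell_{\delta'}^+(x_i,y_i)+\ell_{\delta'}^-(y_i,x_{i+1})\big).
\end{align*}
By compactness, each curve admitted in the definition of $\ell_\delta^\pm$ is
also admitted for all $\delta'$ close to $\delta$. So
$\ell_{\delta'}^\pm\to\ell_\delta^\pm$ as $\delta'\uparrow\delta$, and
\eqref{M} follows.

(d) Assume (3) and let $\delta$, $\tf$ be as in (S). We adapt Rockafellar's
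construction of a potential from cyclic inequalities \cite{Roc}. Fix
$o\in N_\delta$. For $x\in N_\delta$ let $w(x)$ be the infimum of
\[
 \sum_{i=1}^k\big(\tf(y_i)-\tf(x_i)+C\ell_\delta^+(x_i,y_i)
 +C\ell_\delta^-(y_i,x_{i+1})\big)
\]
over all $k$ and all points in $N_\delta$ with $x_1=o$ and $x_{k+1}=x$. Since
$\tf$ is $1$-Lipschitz for $\ell_\delta$, \eqref{M} shows that such a sum is
nonnegative if $x_{k+1}=o$. Changing $x_{k+1}$ alters the sum by at most $2C$.
Hence $w$ is finite. Appending one more term gives, for $x,y\in N_\delta$,
\[
 w(y)\le w(x)+C\ell_\delta^-(x,y),\qquad
 w(y)\le w(x)+\tf(y)-\tf(x)+C\ell_\delta^+(x,y).
\]
So $w$ is $C$-Lipschitz for $\ell_\delta^-$, and $\tf-w$ is $C$-Lipschitz for
$\ell_\delta^+$. Extend $w$ to $U_\delta^-\cup\{\infty\}$ with the same
Lipschitz constant, and subtract a constant to get $w(\infty)=0$. Then
$|w|\le Cq_\delta\le C$. Next extend $\tf-w$ from $N_\delta$ to a function $u$
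on $U_\delta^+$ that is $C$-Lipschitz for $\ell_\delta^+$. Then
$|u|\le1+3C$. The definitions $v=w$ on $U_\delta^-$ and $v=\tf-u$ on
$U_\delta^+$ agree on $N_\delta$ and give $v\in\W(U)$. If
$\dist(x,\partial U)<\delta$, a shortest segment from $x$ to $\partial U$ runs
in $U_\delta^-$, so $|v(x)|\le C\dist(x,\partial U)$. As $v$ is bounded, it
vanishes at $\partial U$. This is (S) with the constant $1+3C$.
\end{proof}

\subsection{Jordan domains}

For Jordan domains the interplay of the two sides reduces to a bound on the
length of the boundary in discs.

\begin{theorem}\label{jordan}
Let $U\subset\R^2$ be open and bounded and let $\Omega\Subset U$ be the
interior of a Jordan curve $\Gamma$. Then $\Omega$ is a Gauss set in $U$ if
and only if there is $C$ with
\begin{equation}\label{A}
 \cH^1(\Gamma\cap B_r(x))\le Cr\qquad\text{for all }x\in\R^2,\ r>0.
\end{equation}
In this case \eqref{two} holds on $\DM(U)$ with a bounded linear map
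$F\mapsto(\lambda_F,\mu_F)$.
\end{theorem}

\begin{example}
The cusp from Example~\ref{cusp} satisfies \eqref{A}. Hence it is a Gauss set
in every $U\supset\overline\Omega$, although \eqref{B} still fails. Now let
$\Gamma$ consist of the graph of $t^2\sin(t^{-3/2})$ over $(0,1]$, closed up
by a polygonal arc. Its length is finite, but its length in $B_r(0)$ is of
order $\sqrt r$. So this Jordan domain has finite perimeter and is not a Gauss
set in any $U\supset\overline\Omega$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{jordan}]
We orient $\Gamma$ positively and write
$D^\perp u=(-\partial_2u,\partial_1u)$.

(a) Assume \eqref{A}. Then $\Gamma$ is rectifiable, and the inequality of
Meyers-Ziemer \cite{MZ} says that
\begin{equation}\label{MZ}
 \int_\Gamma|u|\,d\cH^1\le C\|Du\|_{L^1(\R^2)}
 \qquad\text{for all }u\in C_c^\infty(\R^2).
\end{equation}
For $\tf\in\W(U)$ the derivative $\partial_s\tf$ along $\Gamma$ with respect
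to arc length satisfies $|\partial_s\tf|\le\|D\tf\|_\Gamma$. By
Lemma~\ref{ext}, the map $D\tf\mapsto\partial_s\tf$ extends to a linear map
$S:L^\infty(U,\R^2)\to L^\infty(\cH^1\res\Gamma)$ with
$\|Sg\|_\infty\le\|g\|_\Gamma$. Moreover, for $u\in C_c^\infty(\R^2)$,
\begin{equation}\label{green}
 \int_\Omega D^\perp u\cdot D\tf\,dx=-\int_\Gamma\tf\,\partial_su\,d\cH^1
 =\int_\Gamma u\,\partial_s\tf\,d\cH^1 .
\end{equation}
The first equality is Green's theorem for smooth $\tf$, and it extends by
mollification.

Let $F\in\DM(U)$. After multiplication by a fixed function in $C_c^\infty(U)$
that equals $1$ near $\overline\Omega$, we may assume that $F$ has compact
support. Then $\sigma=\dv F$ has total mass zero. Fix $o\in\Gamma$ and a Borel
map $\bar\pi$ that assigns to $y\in U$ a nearest point of $\Gamma$. Let the
curve $\gamma_y$ run from $o$ along $\Gamma$ in the positive direction to
$\bar\pi(y)$ and then straight to $y$. Its length is at most
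$\cH^1(\Gamma)+\diam U$. The measure $R$ given by
\[
 \int g\cdot dR=\int_U\Big(\int_{\gamma_y}g\cdot dx\Big)\,d\sigma(y)
\]
satisfies $\dv R=-\sigma$. So $Z=F+R$ is divergence free on $\R^2$, has
compact support, is linear in $F$, and satisfies $|Z|(\R^2)\le C\|F\|$. Thus
$Z*\rho_k=D^\perp u_k$ for a unique $u_k\in C_c^\infty(\R^2)$, and
$\int_\Gamma|u_k|\,d\cH^1\le C\|F\|$ by \eqref{MZ}.

Let $g_k=(\chi_\Omega D\tf)*\rho_k$. From \eqref{green} we get
\[
 \int_{\R^2}g_k\cdot dZ=\int_\Gamma u_k\,\partial_s\tf\,d\cH^1.
\]
The $g_k$ are uniformly bounded and tend to zero outside $\overline\Omega$. On
each compact subset of $\Omega$ they equal $D(\tf*\rho_k)$ for large $k$. The
curve $\gamma_y$ meets $\Omega$ only if $y\in\Omega$, and then in the segment
$(\bar\pi(y),y]$. With \eqref{setwise} for $V=\Omega$ and dominated
convergence we obtain
\[
 \lim_{k\to\infty}\int_{\R^2\setminus\Gamma}g_k\cdot dZ
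 =(F,D\tf)(\Omega)+\int_\Omega(\tf-\tf\circ\bar\pi)\,d\sigma
 =T_F(\tf)-\int_\Omega\tf\circ\bar\pi\,d\sigma.
\]
Consequently \eqref{two} holds with
\begin{align*}
 \int g\,d\lambda_F&:=\LIM_k\int_\Omega(g*\rho_k)\circ\bar\pi\,d\sigma,\\
 \int g\,d\mu_F&:=\LIM_k\Big(\int_\Gamma u_k\,Sg\,d\cH^1
 -\int_\Gamma\big((\chi_\Omega g)*\rho_k\big)\cdot dZ\Big).
\end{align*}
Both functionals are linear in $F$ and bounded by $C\|F\|\,\|g\|_\Gamma$.

(b) Let $\Omega$ be a Gauss set, so that \eqref{ub} holds. Set
$\Lambda=\frac14\diam\Gamma$. Let $x\in\Gamma$ and let $r>0$ satisfy
\[
 2r<\Lambda,\qquad 20C_0r<\min\{1,\Lambda\}.
\]
We claim that $\cH^1(\Gamma\cap B_r(x))\le20C_0r$. By compactness the claim
implies $\cH^1(\Gamma)<\infty$, and then \eqref{A} for all centers and radii.

Suppose the claim fails, and choose $s$ with
\[
 20C_0r<s<\min\{1,\Lambda,\cH^1(\Gamma\cap B_r(x))\}.
\]
The set $\Gamma\cap B_r(x)$ is a countable union of disjoint open arcs, and
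the $\cH^1$-measure of an arc is the supremum of the lengths of inscribed
polygons. So there are pairwise disjoint closed arcs
$I_1,\dots,I_k\subset\Gamma\cap B_r(x)$, with initial points $p_j$ and
terminal points $q_j$, and numbers $0<s_j<|p_j-q_j|$ with
$s_1+\dots+s_k=s$. Some point of $\Gamma$ has distance at least $2\Lambda$
from $x$. Hence there is also a closed arc
$I_0\subset\Gamma\setminus B_\Lambda(x)$ from $p_0$ to $q_0$ with
$|p_0-q_0|\ge\Lambda>s$. We set $s_0=-s$.

For $j=0,\dots,k$ choose a smooth function $f_j$ on $\R^2$ with $|Df_j|\le1$
and values between $0$ and $s_j$ that equals $0$ near $p_j$ and $s_j$ near
$q_j$. The arcs $I_j$ and the closed arcs between them divide $\Gamma$ into
$2k+2$ pieces. Starting with the value $0$ at $q_0$ and going once around
$\Gamma$, define $\tf$ as $f_j$ plus a constant near $I_j$ and as a constant
near each remaining piece, with matching values at common endpoints. This
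closes up because $s_0+\dots+s_k=0$. For small $\delta$ the
$\delta$-neighborhoods of two different pieces meet only close to a common
endpoint, where both definitions give the same constant. So $\tf$ is well
defined and smooth near $\Gamma$, with $0\le\tf\le s$ and $|D\tf|\le1$. After
a cutoff we have $\tf\in C_c^\infty(U)$ and $\|\tf\|_{1,\Gamma}\le1$.

Take $u\in C_c^\infty(B_{2r}(x))$ with $u=1$ on $B_r(x)$ and $|Du|\le2/r$. The
field $F=D^\perp u$ is divergence free and $\|F\|\le20r$. By Carath\'eodory's
theorem, a Riemann map from the unit disc onto $\Omega$ extends to a
homeomorphism of the closures. The images $\Gamma_t$ of the circles of radius
$t<1$ are smooth Jordan curves. Their interiors exhaust $\Omega$, and their
parametrizations converge uniformly to one of $\Gamma$. Green's theorem gives
\[
 T_F(\tf)=\int_\Omega D^\perp u\cdot D\tf\,dx
 =\lim_{t\uparrow1}\int_{\Gamma_t}u\,d\tf.
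\]
Let $t$ be close to $1$. On the piece of $\Gamma_t$ corresponding to $I_j$
with $j\ge1$ we have $u=1$, and $\tf$ increases by $s_j$. On the piece
corresponding to $I_0$ we have $u=0$. On the other pieces $\tf$ is constant.
Hence $T_F(\tf)=s>20C_0r$, which contradicts \eqref{ub}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAC} G.~Alberti, L.~Ambrosio, P.~Cannarsa. On the singularities of
convex functions. \emph{Manuscripta Math.} 76 (1992), 421--435.

\bibitem{AB} C.~D.~Aliprantis, O.~Burkinshaw. \emph{Positive Operators}.
Springer, 2006.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of Bounded
Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{Anz} G.~Anzellotti. Pairings between measures and bounded functions
and compensated compactness. \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{Asp} E.~Asplund. \v Ceby\v sev sets in Hilbert space.
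\emph{Trans. Amer. Math. Soc.} 144 (1969), 235--240.

\bibitem{CCT} G.-Q.~Chen, G.~E.~Comi, M.~Torres. Cauchy fluxes and Gauss-Green
formulas for divergence-measure fields over general open sets.
\emph{Arch. Ration. Mech. Anal.} 233 (2019), 87--166.

\bibitem{CIT} G.-Q.~Chen, C.~Irving, M.~Torres. Extended divergence-measure
fields, the Gauss-Green formula and Cauchy fluxes.
\emph{Arch. Ration. Mech. Anal.} 249 (2025); arXiv:2410.09214.

\bibitem{CT} G.-Q.~Chen, M.~Torres. Divergence-measure fields, sets of finite
perimeter, and conservation laws. \emph{Arch. Ration. Mech. Anal.} 175 (2005),
245--267.

\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed. Springer, 1990.

\bibitem{Irv} C.~Irving. On the normal trace space of extended
divergence-measure fields. arXiv:2503.09536, 2025.

\bibitem{IS} C.~Irving, A.~Sharif. Admissibility criteria for normal traces
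and Cauchy fluxes. arXiv:2605.30937, 2026.

\bibitem{Kak} T.~Kakita. On the Whitney-Schwartz theorem.
\emph{Publ. Res. Inst. Math. Sci.} 28 (1992), 13--20.

\bibitem{MZ} N.~G.~Meyers, W.~P.~Ziemer. Integral inequalities of Poincar\'e
and Wirtinger type for BV functions. \emph{Amer. J. Math.} 99 (1977),
1345--1360.

\bibitem{Roc} R.~T.~Rockafellar. Characterization of the subdifferentials of
convex functions. \emph{Pacific J. Math.} 17 (1966), 497--510.

\bibitem{SS} M.~Sch\"onherr, F.~Schuricht. A theory of traces and the
divergence theorem. arXiv:2206.07941, 2022 (the version cited here). Book
version: Lecture Notes in Mathematics 2372, Springer, 2025.

\bibitem{Sil05} M.~\v Silhav\'y. Divergence measure fields and Cauchy's stress
theorem. \emph{Rend. Sem. Mat. Univ. Padova} 113 (2005), 15--45.

\bibitem{Sil09} M.~\v Silhav\'y. The divergence theorem for divergence measure
vectorfields on sets with fractal boundaries. \emph{Math. Mech. Solids} 14
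(2009), 445--455.

\bibitem{Stein} E.~M.~Stein. \emph{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press, 1970.

\bibitem{Vil} C.~Villani. \emph{Topics in Optimal Transportation}. American
Mathematical Society, 2003.

\end{thebibliography}
\end{document}
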